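\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\looparrowright}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Diam}{\operatorname{Diameter}}
\newcommand{\Inj}{\operatorname{Inj}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Area, genus and diameter of CMC surfaces of finite index:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

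\begin{document}
\maketitle

\begin{abstract}
Let $M\la X$ be a complete surface of constant mean curvature $H\leq H_0$ and
index at most $I$, in a $3$-manifold of bounded sectional curvature and
positive injectivity radius. Meeks and P\'erez deduced the following from
their Hierarchy Structure Theorem.
\begin{enumerate}
\item The area of $M$ is bounded below by a linear function of its genus.
\item For large genus, the slope of this function does not depend on $I$.
\item If $M$ is connected and two-sided, and the scalar curvature $\rho$ of $X$
satisfies $3H^2+\frac12\rho\geq c>0$, then the area, diameter and genus of $M$
are bounded above.
\end{enumerate}
We give a short proof that needs no structure theory. Its main new ingredient
is that a stable minimal surface in $\R^3$ which is complete outside a point
is flat, even when it is one-sided.
\end{abstract}

\section{Introduction}

In what follows $X$ is a complete Riemannian $3$-manifold. An {\it $H$-surface}
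$F\colon M\la X$ is an immersion, with constant mean curvature $H\geq0$, of a
complete surface without boundary. We write $A$ for its second fundamental
form, $K$ for its Gaussian curvature, $N$ for a local unit normal and
$B_M(p,r)$ for its intrinsic balls. The {\it index} of $M$ is the largest
dimension of a space of compactly supported normal fields $fN$ on which
\[
Q(f)=\int_M |\nabla f|^2-\bigl(|A|^2+\Ric(N)\bigr)f^2
\]
is negative definite. When $M$ is one-sided, which forces $H=0$, such an $f$ is
a function on the two-sided cover that changes sign under the deck
transformation. An open set is {\it stable} if $Q\geq0$ on the fields supported
in it. Thus a surface of index at most $I$ contains at most $I$ pairwise
disjoint unstable open sets. The genus $g(M)$ is the sum of the genera of the
components of $M$, each non-orientable component being replaced by its oriented
cover.

Our purpose is to reprove the main theorem of Meeks and P\'erez~\cite{MP1}.

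\begin{theorem}[Area and diameter estimates]\label{main}
Suppose that $\Inj(X)\geq r_0>0$ and $|\sec_X|\leq K_0$. Let $M\la X$ be an
$H$-surface with $H\in[0,H_0]$ and index at most $I$, and set
$\lambda=\max\{1,\frac1{r_0},\sqrt{K_0},H_0\}$.
\begin{enumerate}
\setcounter{enumi}{-1}
\item $\Area(M)>C_A/\lambda^2$, where
$C_A=\pi(\frac\pi4)^2e^{-\frac\pi2-1+\frac\pi4}\approx0.325043$. If $M$ is
compact, each of its components has extrinsic diameter greater than
$\frac{\pi}{4\lambda}$.

\item For a constant $C_1(I)>0$ depending only on $I$,
\[
\Area(M)\geq\frac{C_1(I)}{\lambda^2}\,(g(M)+1).
\]

\item Let $C=\pi/(3+4C_s+4C_s^2)$, where $C_s\geq2\pi$ is the constant of
Theorem~\ref{curv}. For a number $G(I)\in\N$ depending only on $I$,
\[
g(M)\geq G(I)\quad\Longrightarrow\quad
\Area(M)\geq\frac{C}{\lambda^2}\,(g(M)+1).
\]

\item Suppose that $M$ is connected and two-sided, and that the scalar
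curvature $\rho$ of $X$ satisfies $3H^2+\frac12\rho\geq c\lambda^2$ with $c>0$.
Then $M$ is compact and, for a constant $A_2(I,c)$ depending only on $I$ and $c$,
\[
\Area(M)\leq\frac{A_2(I,c)}{\lambda^2},\qquad
\Diam(M)\leq\frac{4\pi(I+1)}{\lambda\sqrt{3c}},\qquad
g(M)\leq\frac{A_2(I,c)}{C_1(I)}-1.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Items 0, 1 and 2 are exactly as in~\cite{MP1}. Item~3 contains two corrections.
Both are implicit in the original proof, and the statement is false without
either of them.

(a) The hypothesis is printed in~\cite{MP1} with $c$ in place of $c\lambda^2$.
That version fails for a great sphere in $\mathbb S^3$, because increasing $H_0$
makes $\lambda$ arbitrarily large. Under the printed hypothesis, item~3 applies
with $c/\lambda^2$ and gives the assertion in the abstract of~\cite{MP1}.

(b) Two-sidedness, which is automatic if $H>0$, is not mentioned there. But
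$\R\mathbb P^1\times\R\subset\R\mathbb P^2\times\R$ is a non-compact, one-sided,
totally geodesic surface, and $\rho=2$. It is stable, because
$\int f_s^2+f_z^2-f^2\geq0$ whenever $f(s+\pi,z)=-f(s,z)$; compare~\cite{Ur}.
For one-sided $M$, item~3 still holds if $I$ bounds the index of the two-sided
cover.
\end{remark}

The proof in~\cite{MP1} rests on the Hierarchy Structure Theorem~\cite{MP2}.
That theorem is proved by induction on the index, through successive blow-ups
to branched minimal surfaces, the index estimates of \cite{CM,Ka} for these
limits, and an analysis of the multi-graphs that join them. We use none of
this. Instead we follow a single function $m(t)$, essentially the total
negative curvature within distance $t$ of the points where curvature
concentrates. At small scales $m$ grows at most like a fixed power of $t$.
Apart from boundedly many ranges of scales, each of bounded ratio, the surface
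is stable. One blow-up, whose limit is a plane, shows that these stable regions
consist of annuli. One test function then shows that $m$ grows by a factor of
at most $8$ across each region, however long it is.

That the limit is a plane is Lemma~\ref{stab}. For two-sided surfaces this is
the Stability Lemma of Meeks, P\'erez and Ros~\cite[Lemma~3.3]{MPR}, also found
by Colding and Minicozzi~\cite{CM5}. For one-sided surfaces it is due to
Ros~\cite{Ros} in the complete case, and to Meeks and
P\'erez~\cite[Section~3]{MP2} in the finitely branched case. We have not found
the general one-sided statement in the literature. We prove it by Ros's method
of testing stability with harmonic forms (weighted forms also appear
in~\cite{CM}), the new step being to reflect the test field in the plane
orthogonal to the position vector. The other ideas are borrowed. Concentration
points and the separation of scales are used in~\cite{CKM,MP2}, and radial test
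functions in~\cite{Po,CM2}. The arguments for item~0 and for the diameter bound
are essentially those of~\cite{MP1,MP3}.

Related estimates for embedded surfaces can be found in~\cite{CKM,Ma,Sa,So}.
The closest recent work is by Caniato~\cite{Ca}, who uses holomorphic maps to
projective space to bound the genus linearly in index plus area. He treats
orientable two-sided minimal immersions and embedded minimal surfaces, and in
those cases his dependence on $I$ is better than ours. His argument needs a
unit normal over each small ambient ball. A one-sided immersion need not have
one, so that argument does not yield Theorem~\ref{main}.

\section{The Total Curvature Theorem}

The constant $C_s$ in Theorem~\ref{main} is defined by the standard curvature
estimate for stable surfaces. The two-sided case is due to Rosenberg, Souam and
Toubiana~\cite{RST}. The same blow-up argument and the theorem of
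Ros~\cite{Ros} give the one-sided case; see~\cite[Appendix~A]{MP2}.

\begin{theorem}[Curvature estimate]\label{curv}
There is a universal constant $C_s\geq2\pi$ with the following property.
Suppose that $\Inj(X)\geq\ve_0$, $|\sec_X|\leq K_0$ and
$0<r\leq\min\{\ve_0,\frac{\pi}{2\sqrt{K_0}}\}$. If $B_M(q,r)$ is a relatively
compact stable ball in a possibly incomplete surface of constant mean curvature
immersed in $X$, then $|A|(q)\leq C_s/r$.
\end{theorem}

\begin{definition}
$\Lambda(I)$ is the space of $H$-surfaces $M\la X$ of index at most $I$ with
$\Inj(X)\geq1$, $|\sec_X|\leq1$ and $H\in[0,1]$.
\end{definition}

Let $K^-=\max\{-K,0\}$. For a surface in $\Lambda(I)$ the Gauss equation gives
\begin{equation}\label{gauss}
K^-\leq1+\tfrac12|A|^2,\qquad\text{and hence}\qquad
|A|^2+\Ric(N)\geq2K^--4.
\end{equation}
The next result takes the place of the Hierarchy Structure Theorem.

\begin{theorem}[Total Curvature Theorem]\label{total}
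There is a universal constant $c_0$ such that the following holds with
$\Gamma(I,r)=e^{c_0(I+1)^2+c_0r^2}$. Every compact $M\in\Lambda(I)$ contains a
non-empty finite set $P$ whose intrinsic distance function
$d\colon M\to[0,\infty]$ satisfies:
\begin{enumerate}
\item $|A|\leq2C_s$ on $\{d\geq2\}$.
\item For all $r>0$, we have $\int_{\{d<r\}}K^-\leq\Gamma(I,r)$ and
$\Area\{d\leq r\}\leq\frac12r^2\,\Gamma(I,r)$.
\end{enumerate}
\end{theorem}

\subsection{Stable surfaces that are complete outside a point}

\begin{lemma}\label{stab}
Let $x\colon\Sigma\la\R^3\setminus\{0\}$ be a connected stable minimal
immersion, one-sided or two-sided. Suppose that $x\to0$ along every divergent
path of finite length. Then $x(\Sigma)$ lies in a plane.
\end{lemma}

\begin{proof}
The two-sided case is~\cite[Lemma~3.3]{MPR}, so let $\Sigma$ be one-sided. We
work on its connected two-sided cover $\wh\Sigma$ and regard tangent fields as
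maps to $\R^3$. A map is {\it odd} if it changes sign under the deck
transformation. Thus $N$ is odd, $x$ is even, and gradients of odd functions are
odd. We extend $Q$ to $\R^3$-valued maps by summing over coordinates, and write
$Q(\cdot,\cdot)$ for its bilinear form. Stability says that $Q\geq0$ on
compactly supported odd maps.

\begin{claim}\label{identity}
Let $W$ be a compactly supported odd tangent field and let
$v=2\langle x,W\rangle/|x|^2$. Then
\begin{equation}\label{key}
0\leq Q(W-vx)=\int(\curl W)^2+(\dv W)^2-4v\dv W+2v^2 .
\end{equation}
\end{claim}

\begin{proof}
The inequality holds because $W-vx$ is odd. By minimality, $|A|^2=-2K$ and
$|A(W,\cdot)|^2=-K|W|^2$. So Bochner's formula gives
\[
Q(W)=\int|\nabla W|^2+K|W|^2=\int(\curl W)^2+(\dv W)^2 ,
\]
where $\nabla W$ is the intrinsic covariant derivative. Let $L=\Delta+|A|^2$.
Since $\Delta x=0$, we have $L(vx)=(Lv)x+2\nabla v$. The choice of $v$ makes $x$
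orthogonal to $vx-2W$, and the tangential part $x^T$ of $x$ has divergence $2$.
Therefore
\[
Q(W-vx)-Q(W)=Q(vx,vx-2W)=-2\int\langle\nabla v,vx-2W\rangle
=\int2v^2-4v\dv W.\qedhere
\]
\end{proof}

Let $\de(q)$ be the infimum of the lengths of the divergent paths in $\Sigma$
that start at $q$. Then $|x|\leq\de$ by hypothesis, and $|A|\leq C_s/\de$ by
Theorem~\ref{curv}. If $\de\equiv\infty$ we are done. Otherwise $\de$ is finite,
positive and $1$-Lipschitz.

\begin{claim}\label{exists}
There is a smooth odd tangent field $W\not\equiv0$ with
\[
\curl W=0,\qquad\dv\bigl(W/|x|^2\bigr)=0,\qquad
\|W\|^2:=\int|W|^2/|x|^2<\infty .
\]
\end{claim}

\begin{proof}
Choose a compact M\"obius strip $U\subset\Sigma$. Its preimage $\wh U$ is an
annulus. Let $f_0$ be a smooth odd function on $\wh U$ that equals $1$ near one
boundary circle and $-1$ near the other, and let $Z$ be $\nabla f_0$ extended by
zero. In the Hilbert space of fields with $\|\cdot\|<\infty$, let $W$ be the
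component of $Z$ orthogonal to the gradients of all compactly supported smooth
odd functions. Then $W$ is odd, so it is also orthogonal to the gradients of
even test functions. It therefore solves both equations weakly, and it is
smooth by elliptic regularity.

Suppose that $W\equiv0$. Then $\|\nabla f_j-Z\|\to0$ for some compactly supported
smooth odd functions $f_j$. Odd functions have mean zero on $\wh U$, so
$f_j\to f_0$ in $L^2(\wh U)$ by the Poincar\'e inequality. The functions
$u_j=|f_j|$ descend to $\Sigma$. They tend to $1$ in $L^2$ on a collar of
$\partial U$ in $U$, and their gradients tend to $0$ in $L^2_{\rm loc}$ on this
collar and outside $U$. Using the Poincar\'e inequality again, we get
\begin{equation}\label{toone}
u_j\to1\ \text{ in }L^2_{\rm loc}(\Sigma\setminus U),\qquad
\ve_j^2:=\int_{\Sigma\setminus U}|\nabla u_j|^2/|x|^2\to0 .
\end{equation}
We will contradict this along a path that runs into the origin.

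Since $|A|\leq C_s/\de$, there is $\ve\in(0,\frac14)$ such that each
$q\in\Sigma$ has a neighborhood $D(q)$ which is a graph of slope at most $1$
over the tangent disk of radius $\ve\de(q)$. On a divergent path of finite
length, choose successive points $q_1,q_2,\ldots$ so that the arc from $q_i$ to
$q_{i+1}$ has length $\ve\de(q_i)/4$. Then $\sum\de(q_i)<\infty$. Hence the disks
$D_i=D(q_i)$ leave every compact set, and after discarding finitely many we may
assume that they all miss $U$.

The disks $D_i$ and $D_{i+1}$ have comparable sizes, and both contain
$B_\Sigma(q_i,\ve\de(q_i)/4)$. Also $|x|\leq\de\leq2\de(q_i)$ on their union. By
the scale-invariant Poincar\'e inequality, the means $u_{j,i}$ of $u_j$ over
$D_i$ satisfy
\[
|u_{j,i}-u_{j,i+1}|\leq c_1\Bigl(\int_{D_i\cup D_{i+1}}|\nabla u_j|^2\Bigr)^{1/2}
\leq2c_1\,\de(q_i)\,\ve_j ,
\]
with $c_1$ independent of $i$ and $j$. For fixed $j$ we have $u_{j,i}=0$ when $i$
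is large. Summing over $i$ gives $u_{j,1}\leq2c_1\ve_j\sum\de(q_i)\to0$, which
contradicts~\eqref{toone}.
\end{proof}

We now insert this field $W$ in~\eqref{key}. The induced metric multiplied by
$|x|^{-2}$ is complete. Indeed, along a path of finite length in this metric
$\log|x|$ is bounded, so the path has finite induced length and cannot be
divergent. Hence there are even, compactly supported cutoff functions
$0\leq\eta_j\leq1$ with $\eta_j\to1$ and $|\nabla\eta_j|\leq1/(j|x|)$.

The equation $\dv(W/|x|^2)=0$ says that $\dv W=v$, where
$v=2\langle x,W\rangle/|x|^2$. Moreover $\int v^2\leq4\|W\|^2$ and
$\int|\nabla\eta_j|^2|W|^2\leq\|W\|^2/j^2$. Applying~\eqref{key} to $\eta_jW$ and
letting $j\to\infty$, we obtain
\[
0\leq(1-4+2)\int v^2 .
\]
So $\langle x,W\rangle=\dv W=\curl W=0$. In particular $W$ is a harmonic field,
and its zeros are isolated.

Near a point where $W\neq0$, write $W=\nabla t$ and let $s$ be a harmonic
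conjugate of $t$. The induced metric is $E(ds^2+dt^2)$, and
$\partial_t=W/|W|^2$. Since $\langle x,W\rangle=0$, we have $|x|^2=2\phi(s)$ for
some function $\phi$, and $\Delta|x|^2=4$ gives $E=\phi''/2$. Thus
$x^T=(\phi'/E)\partial_s$, and $\langle x,N\rangle^2=2\phi-(\phi')^2/E$ depends
only on $s$. Consequently
\[
0=\partial_t\langle x,N\rangle=-(\phi'/E)\,A(\partial_s,\partial_t).
\]
As $\phi''>0$, it follows that $A(\partial_s,\partial_t)=0$. The holomorphic Hopf
function $A(\partial_s,\partial_s)-iA(\partial_s,\partial_t)$ is then real, hence
constant. So $A(W,W)/|W|^4=-A(\partial_s,\partial_s)$ is constant on the
connected set $\{W\neq0\}\subset\wh\Sigma$. This function is odd, because $N$ is,
and so it vanishes. Hence $A\equiv0$.
\end{proof}

\subsection{The set $P$ and the function $m$}

Let $M\in\Lambda(I)$ be compact, and put $\sigma=2C_s/|A|\in(0,\infty]$. If
$\sigma(q)\leq1$, then $B_M(q,\sigma(q))$ is unstable by Theorem~\ref{curv}.
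Choose points $p_1,p_2,\ldots$ by letting $p_j$ minimize $\sigma$ on the compact
set
\[
\{q\in M:\ \sigma(q)\leq1\text{ and }d_M(q,p_i)\geq2\sigma(q)\text{ for all }i<j\},
\]
for as long as this set is non-empty. The numbers $\sigma(p_j)$ are
non-decreasing, so the unstable balls $B_M(p_j,\sigma(p_j))$ are pairwise
disjoint. The process therefore stops after at most $I$ steps. Let $P$ be the
set of chosen points, or any single point if none was chosen. Then
$k:=\#P\leq I+1$, and $d=d_M(\cdot,P)$ satisfies
\begin{equation}\label{Abound}
|A|\leq\max\{2C_s,\,4C_s/d\}.
\end{equation}
This proves item~1 of Theorem~\ref{total}. To prove item~2, define
\[
m(t)=2\pi k+\int_{\{d<t\}}K^- .
\]

We recall a classical length estimate, which goes back to Fiala~\cite{Fi}. Up to
a null set, $\{d<\infty\}$ is parametrized by the geodesics $\exp(t\theta)$,
$0<t<\tau(\theta)$. Here $\theta$ ranges over the $k$ unit tangent circles at the
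points of $P$, and $\tau(\theta)$ is the last time at which
$d(\exp(t\theta))=t$. The area element is $J\,dt\,d\theta$, where $J>0$,
$J''=-KJ$, $J(0)=0$ and $J'(0)=1$. Hence $J(t)\leq t\,(1+\int_0^tK^-J)$.
Integrating in $\theta$ gives
\begin{equation}\label{length}
\ell(t):=\int_{\{\tau>t\}}J(t,\theta)\,d\theta\leq t\,m(t),\qquad
\Area\{d\leq t\}=\int_0^t\ell\leq\tfrac12t^2m(t).
\end{equation}
So it suffices to prove that $m(r)\leq\Gamma(I,r)$. The function $m$ is locally
Lipschitz, and $m'(t)\leq\ell(t)\max_{\{d=t\}}K^-$ almost everywhere. By
\eqref{length}, \eqref{gauss} and \eqref{Abound},
\begin{equation}\label{growth}
\frac{t\,m'(t)}{m(t)}\leq t^2\max_{\{d=t\}}K^-\leq(1+2C_s^2)\,t^2+8C_s^2 .
\end{equation}

\subsection{Good intervals of scales}

\begin{definition}
Given $R\geq10$, an interval $[a,b]\subset(0,1/R]$ is {\it $R$-good} if
$\{a/R<d<Rb\}$ is stable and no two points of $P$ are at a distance in
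$(a/R,Rb)$.
\end{definition}

\begin{lemma}\label{blow}
There is a universal $R\geq10$ with the following property. If $[a,b]$ is
$R$-good and $t=d(q)\in[a,b]$, then $t^2K^-(q)\leq\frac14$, and any two shortest
geodesics from $q$ to $P$ make an angle less than $\pi/2$ at $q$.
\end{lemma}

\begin{proof}
Otherwise, for each $R=n\geq10$ there is a counterexample
$F_n\colon M_n\la X_n$ with data $P_n,d_n,q_n$. Rescale it so that $d_n(q_n)=1$.
Then $\Inj(X_n)\geq n$, $|\sec_{X_n}|\leq n^{-2}$ and $H_n\leq1/n$. The set
$\{1/n<d_n<n\}$ is stable, and on it Theorem~\ref{curv} gives
\begin{equation}\label{localA}
|A|\leq C_s/\min\{d_n-1/n,\ n-d_n\}.
\end{equation}
Let $p_n\in P_n$ be a point nearest to $q_n$. If $y\in B_{M_n}(q_n,n/4)$, then a
point of $P_n$ nearest to $y$ is at distance less than $n$ from $p_n$, and hence
at distance at most $1/n$. Therefore
\begin{equation}\label{onepoint}
d_{X_n}(F_n(y),F_n(p_n))\leq d_n(y)+1/n .
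\end{equation}

We now take a limit in the usual way; the local analysis is that of~\cite{RST}.
In harmonic coordinates centered at $F_n(p_n)$, the ambient metrics converge in
$C^{1,\alpha}_{\rm loc}(\R^3)$ to the Euclidean metric~\cite{HH}. Fix $j\in\N$ and
consider the points that can be joined to $q_n$ inside $\{d_n\geq1/j\}$ by a
path of length at most $j$. By~\eqref{localA}, for large $n$ this set is covered
by a bounded number of graphs over disks of a fixed radius. Schauder estimates
bound these graphs in $C^{2,\alpha}$. Pass to limits of the graphs, glue them as
they are glued in $M_n$, and diagonalize in $j$. The result is a connected
minimal immersion $x\colon\Sigma\la\R^3$ with a point $q=\lim q_n$ and two
properties:
\begin{itemize}
\item Each compact domain of $\Sigma$ is the $C^2$ limit of diffeomorphic
subdomains of $\{1/n<d_n<n\}$. No covering is taken, so $\Sigma$ is stable,
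whether or not it is two-sided.
\item The $d_n$ converge to a positive function $d_\infty$ on $\Sigma$, which
tends to $0$ along every divergent path of finite length.
\end{itemize}
By~\eqref{onepoint}, $|x|\leq d_\infty$. So Lemma~\ref{stab} applies to $\Sigma$
minus the discrete set $x^{-1}(0)$, and $x(\Sigma)$ lies in a plane. By the Gauss
equation, $K(q_n)\to0$.

Any sequence of shortest geodesics from $q_n$ to $P_n$ subconverges in
$C^1_{\rm loc}[0,1)$ to a unit speed geodesic $\gamma$ of $\Sigma$ with
$|x(\gamma(s))|\leq d_\infty(\gamma(s))=1-s$. The curve $x\circ\gamma$ is a
straight segment that ends at $0$, so its initial velocity is $-x(q)$. Hence the
largest angle between two shortest geodesics at $q_n$ tends to $0$. Both
conclusions thus hold for large $n$, a contradiction.
\end{proof}

From now on $R$ is the constant of Lemma~\ref{blow}.

\begin{lemma}\label{eight}
If $[a,b]$ is $R$-good, then $m(b)\leq8\,m(a)$.
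\end{lemma}

\begin{proof}
By~\eqref{growth} and Lemma~\ref{blow}, $t^{-1/4}m(t)$ is non-increasing on
$[a,b]$. So we may assume that $b>e^2a$.

We first show that $\Omega=\{a<d<b\}$ is two-sided. By Lemma~\ref{blow}, at each
point of the compact set $\{a\leq d\leq b\}$ some vector makes an obtuse angle
with every shortest geodesic to $P$. Under this condition the isotopy lemma for
distance functions~\cite[Section~1]{Gr} says that $\{d=a\}$ is a compact
topological $1$-manifold and that $\{a\leq d\leq b\}$ is homeomorphic to
$\{d=a\}\times[a,b]$. So the components of $\Omega$ are annuli, and in particular
they are orientable. Each component meets $B_M(p,b)$ for some $p\in P$. It cannot
contain a point at distance $2b$ from $p$, since otherwise some point of $P$
would be at a distance in $[b,3b]$ from $p$. Its image therefore lies in an
ambient ball of radius $2b<1$, which is orientable. Hence $\Omega$ is two-sided.

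We may now test stability with $f=\min\{1,\log(d/a),\log(b/d)\}$ on $\Omega$,
extended by zero. By~\eqref{gauss} and~\eqref{length},
\[
2\,[\,m(b/e)-m(ea)\,]\leq2\int K^-f^2\leq\int|\nabla f|^2+4\Area(\Omega)
\leq m(ea)+m(b)+2b^2m(b).
\]
Here $m(b/e)\geq e^{-1/4}m(b)$, $m(ea)\leq e^{1/4}m(a)$ and $b\leq\frac1{10}$.
Since $2e^{-1/4}-1-\frac1{50}>\frac12$ and $3e^{1/4}<4$, we get
$\frac12m(b)\leq4m(a)$.
\end{proof}

\subsection{Proof of item 2 of Theorem~\ref{total}}

Put $s_0=0$ and, while $s_{i-1}<\infty$, define
\[
s_i=\sup\{s:\ \{2s_{i-1}<d<s\}\text{ is stable}\}.
\]
Small disks are stable, so $s_1>0$. Each set $\{2s_{i-1}<d<s_i\}$ is stable. For
finite $s_i$, the sets $\{2s_{i-1}<d<2s_i\}$ are unstable and pairwise disjoint.
Hence at most $I$ of the numbers $s_1,s_2,\ldots$ are finite.

Let $\mathcal E$ consist of these finite numbers and of the finite distances
between distinct points of $P$. It has at most $n_0=I+(I+1)^2$ elements. Call the
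intervals $[s/R,2Rs]$, $s\in\mathcal E$, {\it exceptional}. If
$[a,b]\subset(0,1/R]$ meets none of them, then $(a/R,Rb)$ misses $[s,2s]$ for
every $s\in\mathcal E$, and so $[a,b]$ is $R$-good.

We follow $m$ from $m(0)=2\pi k$ to $m(1/R)$. Across the part of an exceptional
interval that lies in $(0,1/R]$, it grows by a factor of at most
$(2R^2)^{1+10C_s^2}$, by~\eqref{growth}. Across each of the at most $n_0+1$
remaining intervals it grows by a factor of at most $8$, by Lemma~\ref{eight} and
continuity. Integrating~\eqref{growth} from $1/R$ to $r\geq1/R$, we conclude that
\[
m(r)\leq2\pi(I+1)\;8^{n_0+1}\,(2R^2)^{(1+10C_s^2)n_0}\,
(Rr)^{8C_s^2}\,e^{(1+2C_s^2)r^2/2}.
\]
Since $m$ is non-decreasing, $m(r)\leq\Gamma(I,r)$ for all $r>0$ if the universal
constant $c_0$ is large enough. This proves Theorem~\ref{total}.\qed

\section{The proof of Theorem~\ref{main}}

\subsection{Normalization}

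Multiplying the metric of $X$ by $\lambda^2$ preserves the index and the genus.
It multiplies lengths by $\lambda$, divides $H$ by $\lambda$, and divides the
sectional and scalar curvatures by $\lambda^2$. We may therefore assume that
$\lambda=1$ and $M\in\Lambda(I)$.

\subsection{Proof of item 0}

Fix $p\in M$ and let $h=d_X(F(\cdot),F(p))$. Where $h\leq r\leq\pi/4$, the
Hessian comparison theorem and $H\leq1$ give
\begin{equation}\label{hess}
\Delta\bigl(\tfrac12h^2\bigr)\geq2h(\cot h-1)\geq2r(\cot r-1)\geq0 .
\end{equation}
The function $h^2$ is not constant on the component of $p$, so it cannot be
subharmonic there if that component is compact. Thus $h>\pi/4$ somewhere on such
a component, which is the bound on the extrinsic diameter.

Let $V(r)=\Area B_M(p,r)$. On $B_M(p,r)$ we have $h\leq r$ and
$|\nabla(\frac12h^2)|\leq r$. Integrating~\eqref{hess} over this ball gives
$2(\cot r-1)V(r)\leq V'(r)$ for almost every $r\leq\pi/4$. Hence
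$V(r)e^{2r}/\sin^2r$ is non-decreasing, and its limit at $0$ is $\pi$. It follows
that
\begin{equation}\label{ball}
\Area B_M(p,\pi/4)\geq\tfrac\pi2e^{-\pi/2}>0.326>C_A .
\end{equation}

\subsection{Proof of items 1 and 2}

If $M$ is not compact, it contains infinitely many disjoint balls of radius
$\pi/4$. Its area is then infinite by~\eqref{ball}, and there is nothing to
prove. So let $M$ be compact, with $\beta$ components, and write $g=g(M)$.
By~\eqref{ball}, $2\pi\beta\leq20\Area(M)$. The Gauss--Bonnet formula gives
$2\pi(g(M')-1)\leq\int_{M'}K^-$ for each component $M'$, orientable or not. By
Theorem~\ref{total} and~\eqref{gauss}, $K^-\leq1+2C_s^2$ on $\{d\geq2\}$.
Therefore
\[
2\pi g\leq2\pi\beta+\int_MK^-\leq\Gamma(I,2)+(21+2C_s^2)\Area(M)
\leq\Gamma(I,2)+\frac{\pi}{C}\Area(M),
\]
where the last step uses $C_s\geq2\pi$. Let $G(I)=\lceil1+\Gamma(I,2)/\pi\rceil$.
If $g\geq G(I)$, then $\Area(M)\geq C\,(2g-\Gamma(I,2)/\pi)\geq C(g+1)$, which is
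item~2. If $g<G(I)$, then $\Area(M)>C_A\geq C_A(g+1)/G(I)$. So item~1 holds with
$C_1(I)=\min\{C,\,C_A/G(I)\}$.

\subsection{Proof of item 3}

We use Rosenberg's radius estimate~\cite{Ro}; see
also~\cite[Theorem~2.12]{MPR2}. It states that if $3H^2+\frac12\rho\geq c>0$,
then every point of a stable domain with non-empty boundary in a two-sided
$H$-surface is at distance at most $R_c=2\pi/\sqrt{3c}$ from that boundary.

Let $D=2(I+1)R_c$. Suppose that two points of $M$ are at distance greater than
$D$. A shortest geodesic between them then carries the centers of $I+1$ disjoint
balls of some radius $r>R_c$, each with non-empty boundary. One of these balls is
stable, contrary to the radius estimate. Thus
$\Diam(M)\leq D=4\pi(I+1)/\sqrt{3c}$, and $M$ is compact.

Now $M=\{d\leq D\}$, so Theorem~\ref{total} gives
\[
\Area(M)\leq A_2(I,c):=\tfrac12D^2\,\Gamma(I,D).
\]
The bound on the genus follows from this and item~1. This completes the proof of
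Theorem~\ref{main}.\qed

\end{document}
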